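\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ba{\bar\alpha}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The gravity-capillary wave kinetic equation]{Global well-posedness and long-time behavior of the gravity-capillary wave kinetic equation in 1D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-wave kinetic equation of gravity-capillary water waves with one-dimensional interfaces. Deng, Ionescu and Pusateri recently constructed local solutions in the weighted spaces $\langle\xi\rangle^{-\alpha}L^\infty$, $\alpha\geq1$. We prove that the equation is globally well-posed for all non-negative data of finite energy, and that every such solution converges in $L^1$ to a stationary state.

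In the weighted spaces we prove global well-posedness for $\alpha\geq1/4$, and we show that even local existence fails for $\alpha<1/4$. For each $\alpha\geq1/4$ we find the optimal bound on the growth of the norm in time. Finally, rapidly decaying data that are positive at low frequencies develop the tail $\frac{20}{27}\psi_0(0)\xi^{-2}$ as $t\to\infty$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When both gravity and surface tension act, waves on a one-dimensional interface can resonate in triples. The spectrum of a weak random sea is then formally governed by a quadratic kinetic equation. This equation was derived formally by Deng, Ionescu and Pusateri \cite{DIP}, who also solved it for short times. Here we describe its solutions for all times.

Let $\Lambda(\xi):=\sqrt{|\xi|+|\xi|^3}$ be the dispersion relation, $\psi(t,\xi)\geq0$ the energy density, and $\mathcal N:=\psi/\Lambda$ the wave action. The equation is
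\begin{equation}\label{WKE}
\partial_t\psi(t,\xi)=\Lambda(\xi)\int_\R\Big[\frac12\mathcal I(\rho,\xi-\rho)-\mathcal I(\xi,\rho)\Big]\,d\rho,
\end{equation}
where
\begin{align*}
\mathcal I(\xi,\rho)&:=V(\xi,\rho)\,\delta_0\big(\Lambda(\xi+\rho)-\Lambda(\xi)-\Lambda(\rho)\big)\big[\mathcal N(\xi)\mathcal N(\rho)-\mathcal N(\xi+\rho)(\mathcal N(\xi)+\mathcal N(\rho))\big],\\
V(\xi,\rho)&:=\frac{|\xi\rho(\xi+\rho)|\,\Lambda(\xi)\Lambda(\rho)}{8\pi\,\Lambda(\xi+\rho)}.
\end{align*}
In the notation of \cite{DIP}, the two terms in \eqref{WKE} are $\mathcal Q_1+\mathcal Q_3$ and $\mathcal Q_2+\mathcal Q_4+\mathcal Q_5$. As there, trivial resonances, in which one frequency vanishes, are discarded.

Let $\gamma_1:=\sqrt2$ and $\gamma_0:=\gamma_1/2$. The resonance $\gamma_0+\gamma_0=\gamma_1$ is degenerate. It generates a closed countable set $\overline E_0$ of exceptional frequencies, with thickenings $\overline E_\epsilon$; see \eqref{Eeps}. Let $A_0:=\R\setminus\overline E_0$. A \emph{solution} is a non-negative function $\psi(t,\xi)$, measurable in $\xi\in A_0$ and $C^1$ in $t$, that satisfies \eqref{WKE} pointwise. For $L^1$ data, the regularity in time and the equation are required only for almost every $\xi$.

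\subsection{Main result in the energy space}
Our first theorem assumes only that the energy $\int\psi_0\,d\xi$ is finite.

\begin{theorem}\label{Thm1}
Assume that $0\leq\psi_0\in L^1(\R)$.

(i) (Global existence and uniqueness) There is a solution $\psi\in C([0,\infty);L^1)$ of \eqref{WKE} with $\psi(0)=\psi_0$, and it conserves the energy. On any interval $[0,T]$ it is the only solution with this datum such that $\psi(t)\in L^1$ for all $t$.

(ii) (Continuity of the flow) For every $T<\infty$ the map $\psi_0\mapsto\psi$ is continuous from the non-negative cone of $L^1$ to $C([0,T];L^1)$.

(iii) (Relaxation) There is a stationary solution $\psi_\infty$ with $\lim_{t\to\infty}\|\psi(t)-\psi_\infty\|_{L^1}=0$.
\end{theorem}

\subsection{Main results in weighted $L^\infty$ spaces}
For $\alpha\geq0$ let $Z^\alpha$ be the space of continuous functions on $A_0$ with $\|f\|_{Z^\alpha}:=\sup_{A_0}\langle\xi\rangle^\alpha|f(\xi)|<\infty$. Theorem 1.1 of \cite{DIP} states that if $\alpha\geq1$, then non-negative data of size $R$ in $Z^\alpha$ have unique solutions in $Z^\alpha$ up to a time $T\gtrsim_\alpha R^{-1}$, and that these solutions satisfy \eqref{lip} below. We remove the restriction on $T$ and find the exact range of $\alpha$. Let
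\[
\ba:=\min\{\alpha,2\},\qquad
\theta(\alpha):=\begin{cases}(4-2\alpha)/(3+2\alpha)&\text{if }1/4\leq\alpha\leq2,\\ 2(\alpha-2)/7&\text{if }\alpha\geq2.\end{cases}
\]

\begin{theorem}\label{Thm2}
Assume that $\alpha\geq0$, $0\leq\psi_0\in Z^\alpha$ and $\|\psi_0\|_{Z^\alpha}\leq R$.

(i) (Global existence and uniqueness) There is a solution $\psi$ of \eqref{WKE} with $\psi(0)=\psi_0$, continuous on $[0,\infty)\times A_0$, such that for all $t\geq0$
\begin{equation}\label{pointwise}
\psi(t,\xi)\lesssim_\alpha\begin{cases}R\,|\xi|^{-\ba}&\text{if }|\xi|\geq\gamma_0,\\
R\big(1+\min\{Rt\,|\xi|^{2\ba-1/2},\,|\xi|^{\ba-2}\}\big)&\text{if }|\xi|\leq\gamma_0.\end{cases}
\end{equation}
On any interval $[0,T]$ it is the only solution with this datum that is bounded by a multiple of $1+|\xi|^{-1/2}$. As $t\to\infty$ it converges pointwise on $A_0$ to a stationary solution $\psi_\infty$.

(ii) (Weighted bounds) If $\alpha\geq1/4$ then, for all $t\geq0$,
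\begin{equation}\label{growth}
\|\psi(t)\|_{Z^\alpha}\lesssim_\alpha R\,(1+Rt)^{\theta(\alpha)}.
\end{equation}

(iii) (Restricted continuity) If $\psi'$ is the solution for a second such datum $\psi_0'$, then for all $T,M\geq1$ and $\epsilon\in(0,0.1)$
\begin{equation}\label{lip}
\sup_{t\in[0,T],\ M^{-1}\leq|\xi|\leq M,\ \xi\notin\overline E_\epsilon}\langle\xi\rangle^\alpha|\psi'(t,\xi)-\psi(t,\xi)|\lesssim_{\epsilon,M,R,\alpha,T}\|\psi_0'-\psi_0\|_{Z^\alpha}.
\end{equation}
\end{theorem}

By \cite[Theorem 1.2]{DIP}, the flow is in general not continuous in the full $Z^\alpha$ norm. The next theorem shows that neither the threshold $1/4$ nor the exponent $\theta(\alpha)$ can be improved. In particular, $Z^2$ is the only space of the scale in which all solutions stay bounded as $t\to\infty$.

\begin{theorem}\label{Thm3}
(Optimality) Let $R>0$. In each statement, $\psi$ is the solution given by Theorem \ref{Thm2}.

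(i) If $0\leq\alpha<1/4$, there is $0\leq\psi_0\in C(\R)$ with $\|\psi_0\|_{Z^\alpha}\leq R$ such that $\psi(t)\notin L^\infty$ for every $t>0$. Thus this datum has no bounded solution on any time interval.

(ii) If $\alpha\geq1/4$, there is $0\leq\psi_0\in C(\R)$ with $\|\psi_0\|_{Z^\alpha}\leq R$ such that $\|\psi(t)\|_{Z^\alpha}\gtrsim_\alpha R(Rt)^{\theta(\alpha)}$ for all $t\geq C_\alpha R^{-1}$.

(iii) If $\alpha\geq2$, then $\liminf_{t\to\infty}t^{-\theta(\alpha)}\|\psi(t)\|_{Z^\alpha}>0$ for every non-negative $\psi_0\in C(\R)\cap Z^\alpha$ that is positive on $[0,\gamma_1]$.
\end{theorem}

The growth for $\alpha>2$ comes from a transfer of energy from long gravity waves to short capillary waves. We can compute the spectrum that this transfer produces.

\begin{theorem}\label{Thm4}
(Limiting spectrum) Assume that $0\leq\psi_0\in C(\R)$ is positive on $[0,\gamma_1]$ and that $\xi^2\psi_0(\xi)\to0$ as $|\xi|\to\infty$. Then
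\[
\lim_{\xi\to+\infty,\ \xi\in A_0}\xi^2\psi_\infty(\xi)=\frac{20}{27}\,\psi_0(0).
\]
\end{theorem}

\subsection{Earlier work on wave kinetic equations}
We refer to \cite{Naz} for the physical theory. To our knowledge, \cite{DIP} is the only previous rigorous study of \eqref{WKE}. We take from it the description of the resonant set, its splitting into chains, and the iteration that proves \eqref{lip}. We do not use its $L^p$ energy estimates. That paper also treats pure gravity waves with 2D interfaces, which we do not consider.

For other water-wave kinetic equations, local existence was proved by Pan and Wu \cite{PanWu} and by Wang \cite{Wang}. Nguyen and Tran \cite{NgTr} obtained global radial solutions of a viscous capillary model. Sharp well-posedness thresholds in weighted $L^\infty$ spaces are known for some four-wave equations \cite{AL,Zhu}.

Regarding long times, certain isotropic three-wave equations send their energy to infinite frequency \cite{SoTr,StTr}. Theorem \ref{Thm1} shows that \eqref{WKE} loses no energy in this way, even as $t\to\infty$. Three-wave equations that split into invariant subsystems were studied in \cite{RST,TCSB}.

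\subsection{Main difficulties and ideas of the proof}
As observed in \cite{DIP}, the equation decouples into infinite systems of ODEs, one on each chain of resonances $x_k+y_k=x_{k+1}$, where $x_k\approx k^{1/2}$ and $y_k\approx k^{-1/2}$. The coefficients grow with $k$, and one of them is singular near the degenerate resonance.

\subsubsection{Conservation laws}
Each long wave $y_k$ takes part in a single triple. This gives a conservation law for every $k$: if $B_k$ is the action at $y_k$ and $S_k$ is the total action at $x_{k+1},x_{k+2},\dots$, then $S_k+B_k=O_k$ is constant. The sequence $S$ solves a degenerate discrete parabolic equation, whose diffusivity vanishes where $S$ touches the obstacle $O$. Maximum principles for tail sums are a known tool for the Becker--D\"oring equations \cite{CEL}. For the convergence as $t\to\infty$ we compare the upper and lower limits of $S$, in the spirit of Barles and Perthame \cite{BP}.

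\subsubsection{Pointwise bounds}
The values $\psi(x_k)$ are slopes of $S$. Bounding them uniformly in time is the main difficulty, since the obstacle is rough and the system is not order preserving near it. We adapt Kruzhkov's method of doubling the variables (see \cite{AC}). The new point is that a large increment of $S$ can only end far from the obstacle, where the diffusion dominates.

\subsubsection{The threshold $1/4$}
The following heuristic explains the exponents. To leading order, $u=\psi(x_k)$ and $v=\psi(y_k)$ satisfy
\[
\partial_tu=\partial_k(k^{1/4}v\,\partial_ku),\qquad\partial_tv=k^{1/4}v\,\partial_ku,
\]
up to constants. A rise of $u$ by $U=k^{-\alpha/2}$ across $L\leq k$ sites flattens in time $L/(k^{1/4}U)$ and raises $v$ to $LU$. This suggests $v\approx\min\{tk^{1/4-\alpha},k^{1-\alpha/2}\}$. A single rise is in fact slower by a logarithm, because $v$ has to grow exponentially from a small value. To attain the upper bound exactly we use an obstacle with corners at many scales, modeled on Takagi's function.

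\subsection{Structure of the paper}
In Section \ref{sec2} we introduce the chain system and its comparison principles. Section \ref{sec3} contains the weighted estimates. We prove Theorems \ref{Thm1} and \ref{Thm2} in Section \ref{sec4}, and Theorems \ref{Thm3} and \ref{Thm4} in Section \ref{sec5}.

\section{Analysis of the equation along resonant chains}\label{sec2}

Since $\Lambda$ is even and increasing in $|\xi|$, the three frequencies of a nontrivial resonance have the same sign. The two half-lines therefore evolve independently, and we work on $(0,\infty)$. If $\psi$ is a solution then so is $c\psi(ct,\xi)$ for $c>0$, so we take $R=1$.

\subsection{The resonant manifold}
We recall the following from \cite[Lemmas 2.1 and 2.3]{DIP} and their proofs.

\begin{lemma}\label{geom}
The solutions $0<y\leq x$ of $\Lambda(x)+\Lambda(y)=\Lambda(x+y)$ are the pairs $y=p_-(x)$, $x\geq\gamma_0$, where $p_-:[\gamma_0,\infty)\to(0,\gamma_0]$ is a smooth decreasing bijection. The map $p_+(x):=x+p_-(x)$ is an increasing bijection onto $[\gamma_1,\infty)$. For such pairs
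\begin{gather}
4(1+x^2)(1+y^2)=9xy(x+y)^2,\qquad 4/9<xy\leq1/2,\qquad\Lambda'(x+y)>\Lambda'(y),\label{res}\\
p_+'(x)=\frac{\Lambda'(x)-\Lambda'(y)}{\Lambda'(x+y)-\Lambda'(y)}\in[0,1),\label{pprime}
\end{gather}
and $p_+'$ vanishes only at $\gamma_0$. Let $x_0(q):=q$, $x_{k+1}(q):=p_+(x_k(q))$ and $y_k(q):=p_-(x_k(q))$. Then the chains $E_q:=\{x_k(q),y_k(q):k\geq0\}$, $q\in[\gamma_0,\gamma_1)$, form a partition of $(0,\infty)$.
\end{lemma}

The exceptional sets are
\begin{equation}\label{Eeps}
\overline E_\epsilon:=\{0\}\cup\bigcup_{\gamma_0\leq q\leq\gamma_0+\epsilon}(E_q\cup-E_q).
\end{equation}
From now on $q\in(\gamma_0,\gamma_1)$. The maps $x_k,y_k$ are diffeomorphisms from this interval onto disjoint open intervals, which cover $A_0\cap(0,\infty)$. For $k\geq0$ define
\[
J_k:=\frac{x_k'(q)}{x_1'(q)},\qquad D_k:=-p_-'(x_k)J_k,\qquad W_k:=\frac{J_k\,V(x_k,y_k)}{\Lambda'(x_{k+1})-\Lambda'(y_k)},\qquad z_k:=\sum_{j=1}^kJ_j.
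\]
Thus $z_0=0$ and $J_0>J_1=1>J_2>\dots$. The coefficient $J_0=1/p_+'(q)$ is unbounded as $q\to\gamma_0$. Unless stated otherwise, implicit constants and asymptotic relations are uniform in $q$; constants may depend on $\alpha$.

\begin{lemma}\label{coef}
We have
\begin{align*}
&x_k\approx y_k^{-1}\approx(k+1)^{1/2},\qquad D_k\approx J_k/(k+1),\qquad W_k\approx J_k&&(k\geq0),\\
&z_k\approx J_k^{-1}\approx k^{1/2}&&(k\geq1).
\end{align*}
Moreover, there is $\kappa=\kappa(q)\approx1$ such that, as $k\to\infty$,
\[
y_k\sim4/(9x_k),\qquad z_k\sim\kappa x_k,\qquad D_k\sim\kappa y_k^2/x_k.
\]
\end{lemma}

\begin{proof}
By \eqref{res}, $x_{k+1}^2-x_k^2=2x_ky_k+y_k^2\in(8/9,3/2]$, which gives the sizes of $x_k$ and $y_k$. With $\varpi=xy$ and $s=x^{-2}$, the identity in \eqref{res} reads $4(1+s)(1+\varpi^2s)=9\varpi(1+\varpi s)^2$. By the implicit function theorem, $\varpi$ is a smooth function of $s$ near $s=0$, with $\varpi(0)=4/9$. Hence
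\[
p_-(x)\sim4/(9x),\qquad-p_-'(x)=p_-(x)/x+O(x^{-4}),
\]
and $-p_-'(x)\approx x^{-2}$ on $[\gamma_0,\infty)$. The ratio $W_k/J_k$ is a continuous positive function of $x_k\in[\gamma_0,\infty)$, and it tends to $4/(81\pi)$ at infinity. Finally,
\[
\frac{J_{k+1}x_{k+1}}{J_kx_k}=\big(1+p_-'(x_k)\big)\Big(1+\frac{y_k}{x_k}\Big)=1+O(k^{-2})\qquad(k\geq1),
\]
and these factors are bounded below because $x_k\geq\gamma_1$. So $J_kx_k$ converges to a limit of size $\approx1$, that is, $J_k\sim\kappa y_k$. Since $y_k=x_{k+1}-x_k$, summation gives $z_k\sim\kappa x_k$.
\end{proof}

\subsection{The chain system and its conservation laws}
Let $n_k:=\mathcal N(x_k)$ and $m_k:=\mathcal N(y_k)$. We resolve the Dirac distributions in \eqref{WKE}, and write $\Delta:=\Lambda'(x_{k+1})-\Lambda'(y_k)$. By \eqref{pprime}, the triple $(x_k,y_k,x_{k+1})$ enters the equation at $x_k$ with Jacobian $\Delta$, and at $y_k$ with Jacobian $-p_-'(x_k)\Delta$. It enters the equation at $x_{k+1}$ through two roots, each with Jacobian $p_+'(x_k)\Delta$. So on $E_q$ the equation becomes
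\begin{equation}\label{chain}
J_k\dot n_k=\Phi_{k-1}-\Phi_k,\qquad D_k\dot m_k=-\Phi_k,\qquad\Phi_k:=W_k\,G(n_k,m_k,n_{k+1}),
\end{equation}
for $k\geq0$, where $\Phi_{-1}:=0$ and
\[
G(n,m,n'):=m(n-n')-nn'=(m-n')n-mn'.
\]
For non-negative arguments we will use
\begin{gather}
G\leq m(n-n'),\qquad\text{and}\qquad G\leq0\ \text{ if }n\leq n'\text{ or }m\leq n';\label{G1}\\
G=(n+m)\big(h(n,m)-n'\big)\ \text{ if }m>0,\qquad h(n,m):=\frac{nm}{n+m}.\label{G2}
\end{gather}
The function $h$ is non-decreasing in both variables.

Let $B_k:=D_km_k$. We only consider non-negative data with $\sum_kJ_kn_k(0)<\infty$ and $\liminf_kB_k(0)=0$. Given a non-negative solution of \eqref{chain}, define
\[
S_{-1}:=\sum_{j\geq0}J_jn_j(0),\qquad O_k:=B_k(0)+\sum_{j>k}J_jn_j(0),\qquad S_k(t):=O_k-B_k(t)\quad(k\geq0).
\]
Then $\liminf_kO_k=0$. For a sequence $f$ write $\nabla_kf:=(f_{k-1}-f_k)/J_k$. It follows from \eqref{chain} that
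\[
\dot S_k=\Phi_k,\qquad\nabla_kS=n_k,\qquad S_k\leq O_k\qquad(k\geq0).
\]
We call the solution \emph{conservative} if $S_k(t)\geq0$ for all $k$ and $t$. In this case $0\leq S_j\leq O_k$ for $j\geq k$. Thus $S_j\to0$ uniformly in time, and $S_k=\sum_{j>k}J_jn_j$. Since $S_k\geq S_j\geq-B_j$ for $j\geq k$, we have the criterion:
\begin{equation}\label{crit}
\text{if }\liminf_{k\to\infty}B_k(t)=0\text{ for a dense set of times, then the solution is conservative.}
\end{equation}

The \emph{truncated system} of order $N$ is obtained by replacing $W_k$ with $0$ for $k\geq N$. It is a finite system of ODEs. It preserves non-negativity, because the derivative of each unknown is non-negative when that unknown vanishes. Its solutions are conservative, because $S_k$ is constant for $k\geq N$. Hence
\begin{equation}\label{trivial}
J_kn_k\leq S_{-1},\qquad D_km_k\leq O_k,
\end{equation}
and they are global. By the Arzel\`a--Ascoli theorem, a subsequence converges as $N\to\infty$, in each coordinate and locally uniformly in time. The limit is a \emph{global conservative solution of \eqref{chain}}.

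\subsection{Comparison principles}

\begin{lemma}\label{MP}
Let $w_i$ be finitely many $C^1$ functions on $[t_0,t_1]$, and let $c,C\geq0$. Assume that $\dot w_i(t)\leq Cw_i(t)$ whenever $w_i(t)=\max_jw_j(t)>c$. Then $\max_jw_j(t)\leq Me^{C(t-t_0)}$, where $M:=\max\{c,\max_jw_j(t_0)\}$.
\end{lemma}

\begin{proof}
At the first time when some $w_i$ reaches $(M+\epsilon)e^{(C+\epsilon)(t-t_0)}$, we would have $\dot w_i\geq(C+\epsilon)w_i$, contrary to the assumption. Now let $\epsilon\to0$.
\end{proof}

We say that a sequence $f$ is \emph{concave at $k$} if $\nabla_kf\leq\nabla_{k+1}f$. If $f_j=F(z_j)$ with $F\in C^2$, then
\begin{equation}\label{second}
\nabla_kf-\nabla_{k+1}f=\tfrac12(J_k+J_{k+1})F''(z)\qquad\text{for some }z\in[z_{k-1},z_{k+1}].
\end{equation}
If $S-f$ has a local maximum at $k$, then
\begin{equation}\label{touch}
n_k\leq\nabla_kf,\qquad n_{k+1}\geq\nabla_{k+1}f.
\end{equation}
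At a local minimum both inequalities are reversed.

\begin{lemma}\label{barrier}
Consider a conservative solution of \eqref{chain} or of a truncated system.

(i) Let $0\leq a<b$, and let $f$ be a time-independent sequence, concave at all $a<k<b$. If $S_a\leq f_a$ and $S_b\leq f_b$ on a time interval, then $\max_{a\leq k\leq b}(S_k-f_k)_+$ is non-increasing on that interval.

(ii) If $0\leq k<l$, $\epsilon>0$ and $\epsilon(D_k+z_l-z_k)\leq\min\{B_k(t_0),O_k-O_l\}$, then $m_k(t)\geq\epsilon$ for all $t\geq t_0$.
\end{lemma}

\begin{proof}
(i) A positive maximum of $S-f$ is attained at an interior point $k$. There $n_k\leq n_{k+1}$ by \eqref{touch}, so $\dot S_k\leq0$ by \eqref{G1}. Apply Lemma \ref{MP}.

(ii) Let $f_j:=O_k-\epsilon D_k-\epsilon(z_j-z_k)$ for $k\leq j\leq l$. By assumption, $S_j(t_0)\leq S_k(t_0)\leq f_j$ and $S_l(t)\leq O_l\leq f_l$. At an interior maximum of $S-f$ we have $\dot S_j\leq0$, as in (i). At a positive maximum at $j=k$ we have $m_k<\epsilon\leq n_{k+1}$, so $\dot S_k\leq0$ by \eqref{G1}. Hence $S\leq f$ for $t\geq t_0$, and in particular $B_k\geq\epsilon D_k$.
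\end{proof}

\section{A priori weighted estimates}\label{sec3}

In this section we consider a truncated system, and all constants are independent of $N$. The estimates therefore pass to the limit. By Lemma \ref{coef},
\begin{equation}\label{dict}
\psi(x_k)\approx x_k^{3/2}n_k,\qquad\psi(y_k)\approx x_k^{-1/2}m_k.
\end{equation}

\begin{proposition}\label{apriori}
Assume that $\alpha\geq0$, $n_k(0)\lesssim x_k^{-3/2-\alpha}$ and $m_k(0)\lesssim x_k^{1/2}$. Then, for all $k\geq0$ and $t\geq0$,
\begin{align}
n_k(t)&\lesssim x_k^{-3/2-\ba},\label{ap1}\\
n_k(t)&\lesssim(1+t)^{2(\alpha-2)/7}x_k^{-3/2-\alpha}\qquad\text{if }\alpha>2,\label{ap2}\\
m_k(t)&\lesssim x_k^{1/2}\big(1+\min\{t\,x_k^{1/2-2\ba},\,x_k^{2-\ba}\}\big).\label{ap3}
\end{align}
\end{proposition}

The main ingredient is the next lemma, which turns bounds on tails into pointwise bounds with no loss in time.

\begin{lemma}\label{doubling}
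Let $\sigma>1$. Assume that $n_k(0)\leq\Gamma z_k^{-\sigma}$ and $S_{k-1}(t)\leq\Gamma z_k^{1-\sigma}$ for all $k\geq1$ and $t\in[0,T]$. Then $n_k(t)\lesssim_\sigma\Gamma z_k^{-\sigma}$ for all $k\geq1$ and $t\in[0,T]$.
\end{lemma}

\begin{proof}
Let $\mathcal P:=\{(j,i):1\leq j<i,\ z_j\geq z_i/2\}$. Since $J_i\leq1$, this set contains $(i-1,i)$ for all $i\geq2$.

\textbf{Step 1.} We claim that, for $(j,i)\in\mathcal P$ and $t\leq T$,
\begin{equation}\label{onesided}
S_j-S_i\leq B_i+2^\sigma\Gamma z_i^{-\sigma}(z_i-z_j).
\end{equation}
Let $l\leq j$ be the largest index with $z_l\leq z_i/2$, and set $f_k:=O_i+2^\sigma\Gamma z_i^{-\sigma}(z_i-z_k)$ for $l\leq k\leq i$. At the endpoints we have $S_i\leq O_i=f_i$ and $S_l\leq\Gamma(z_i/2)^{1-\sigma}\leq f_l$. Also $S_k(0)\leq f_k$, because $n_k(0)\leq2^\sigma\Gamma z_i^{-\sigma}$ for $k>l$. Lemma \ref{barrier}(i) gives $S_j\leq f_j$, which is \eqref{onesided}.

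\textbf{Step 2.} By Lemma \ref{coef} there is an absolute constant $L$ such that $8D_i\leq LJ_iz_i^{-2}$ for $i\geq1$. Define
\[
\omega(u,z):=z^{-\sigma}(z-u+L/z),\qquad w_{ji}:=\frac{S_j-S_i}{\omega(z_j,z_i)}\quad\text{for }(j,i)\in\mathcal P.
\]
We compute
\begin{align*}
\partial_z\omega&=z^{-\sigma}\Big[1-\sigma\frac{z-u}{z}-\frac{L(\sigma+1)}{z^2}\Big],\\
\partial_z^2\omega&=z^{-\sigma-1}\Big[-2\sigma+\sigma(\sigma+1)\frac{z-u}{z}+\frac{L(\sigma+1)(\sigma+2)}{z^2}\Big].
\end{align*}
Call $(j,i)\in\mathcal P$ an \emph{inner pair} if $i\geq i_0$ and $z_i-z_j\leq\eta z_i$. We choose $\eta$ small and $i_0$ large, depending only on $\sigma$, so that every inner pair satisfies $(j-1,i),(j,i+1)\in\mathcal P$ and
\begin{equation}\label{omega}
\tfrac12z_i^{-\sigma}\leq\partial_z\omega(z_j,z)\leq2z_i^{-\sigma},\qquad\partial_z^2\omega(z_j,z)\leq-z_i^{-\sigma-1}\qquad\text{for }z\in[z_{i-1},z_{i+1}].
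\end{equation}
For the other pairs $\omega(z_j,z_i)\gtrsim_\sigma z_i^{1-\sigma}$, so the bound on the tails gives $w_{ji}\leq C_0\Gamma$, with $C_0=C_0(\sigma)\geq2^\sigma$. For all pairs $w_{ji}(0)\leq2^\sigma\Gamma$.

\textbf{Step 3.} We show that $w_{ji}\leq C_0\Gamma$ for all pairs and all $t\leq T$. Only the finitely many $w_{ji}$ with $j<N$ depend on time. By Lemma \ref{MP}, it suffices to prove that $\Phi_j\leq0\leq\Phi_i$ whenever $\nu:=w_{ji}>C_0\Gamma$ is the maximum over $\mathcal P$.

Such a pair is inner. The inequality $S_{j'}-S_{i'}\leq\nu\omega(z_{j'},z_{i'})$ holds at its four neighbors $(j\pm1,i)$ and $(j,i\pm1)$, since each of them lies in $\mathcal P$ or on the diagonal. Thus $k\mapsto S_k-\nu\omega(z_k,z_i)$ has a local maximum at $j$. As $\omega$ is affine in $u$, \eqref{touch} gives $n_j\leq n_{j+1}$, and so $\Phi_j\leq0$.

Similarly, $k\mapsto S_k+\nu\omega(z_j,z_k)$ has a local minimum at $i$. Hence $n_i\geq\nu s_-$ and $n_{i+1}\leq\nu s_+$, where $s_-$ and $s_+$ are the mean values of $\partial_z\omega(z_j,\cdot)$ on $[z_{i-1},z_i]$ and on $[z_i,z_{i+1}]$. By \eqref{second} and \eqref{omega},
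\[
\frac1{s_+}-\frac1{s_-}\geq\frac18J_iz_i^{\sigma-1}.
\]
On the other hand, \eqref{onesided} and $\nu\geq2^\sigma\Gamma$ give $B_i\geq\nu Lz_i^{-\sigma-1}$. By the choice of $L$ this implies $1/m_i\leq J_iz_i^{\sigma-1}/(8\nu)$. Therefore
\[
\frac1{n_i}+\frac1{m_i}\leq\frac1{\nu s_+},\qquad\text{that is,}\qquad h(n_i,m_i)\geq\nu s_+\geq n_{i+1}.
\]
By \eqref{G2}, $\Phi_i\geq0$, as required.

Taking $j=i-1$ we obtain $n_i\leq C_0\Gamma z_i^{-\sigma}(1+L/(z_iJ_i))\lesssim_\sigma\Gamma z_i^{-\sigma}$ for $i\geq2$. Finally, $n_1\leq S_0\leq\Gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
\textbf{Step 1: uniform bounds.} The assumptions and Lemma \ref{coef} give
\begin{equation}\label{obst}
S_k(0)\lesssim z_k^{-1/2-\alpha},\qquad B_k(0)\lesssim z_k^{-5/2},\qquad O_k\lesssim z_k^{-1/2-\ba}\qquad(k\geq1),
\end{equation}
as well as $S_0(0)\lesssim1$ and $S_{-1}+O_0\lesssim J_0$. By \eqref{trivial}, $n_0+m_0\lesssim1$. If $S_0>O_1+\sup_tn_0$, then $n_1=S_0-S_1>n_0$, and so $\dot S_0\leq0$. Hence $S_0\lesssim1$, even though $J_0$ may be large. Since $S_k\leq O_k$ for $k\geq1$, Lemma \ref{doubling} applies with $\sigma=3/2+\ba$ and $\Gamma\approx1$. This proves \eqref{ap1}.

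The bound $B_k\leq O_k$ gives $m_k\lesssim x_k^{1/2}x_k^{2-\ba}$. This already proves \eqref{ap3} if $\alpha\geq2$, or if $k$ is bounded.

\textbf{Step 2: proof of \eqref{ap2}.} Assume that $\alpha>2$, and let
\[
f_k(t):=C_1\zeta(t)^{\alpha-2}z_k^{-1/2-\alpha}\quad(k\geq1),\qquad\zeta(t):=(1+C_2t)^{2/7}.
\]
By \eqref{obst} we can choose $C_1$ so that $S_k(0)\leq f_k(0)$, and so that $O_k\leq f_k(t)$ when $z_k\leq\zeta(t)$. At a positive maximum of $S_k-f_k$ over $1\leq k\leq N$ we then have $z_k>\zeta$ and $2\leq k<N$. By \eqref{G1}, \eqref{second}, \eqref{touch} and $m_k\lesssim z_k^{1/2}$,
\[
\dot S_k\leq W_km_k(\nabla_kf-\nabla_{k+1}f)\lesssim z_k^{-1}\cdot z_k^{1/2}\cdot z_k^{-3}f_k\leq\zeta^{-7/2}f_k.
\]
Since $\partial_tf_k=\frac27(\alpha-2)C_2\zeta^{-7/2}f_k$, Lemma \ref{MP} gives $S_k\leq f_k$ if $C_2$ is large. Now apply Lemma \ref{doubling} with $\sigma=3/2+\alpha$ and $\Gamma\approx(1+T)^{2(\alpha-2)/7}$.

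\textbf{Step 3: proof of \eqref{ap3} for $\alpha<2$.} Fix $T>0$ and an index $k$ with $z:=z_k\geq4$. Let $I:=\{j:|z_j-z|\leq z/2\}$. By \eqref{ap1} there is $\mu\approx z^{-3/2-\alpha}$ such that $n_j(t)\leq\mu$ for $j\in I$ and all $t$. Set $r:=z\mu T$. If $r>z/4$, then $Tz^{1/2-2\alpha}\gtrsim z^{2-\alpha}$, and Step 1 suffices. So assume that $r\leq z/4$, and define for $j\in I$
\[
w_j(t):=\Theta+S_k(0)-S_j(t)-\frac\mu r(z_j-z)^2,\qquad\Theta:=z^{-5/2}+\mu r.
\]
We have $|S_j-S_k|\leq\mu|z_j-z|$ at all times, so $w_j(0)\leq2\Theta$.

Suppose that $w_j(t)=\max_Iw(t)>\Theta$. The inequality $w_j\geq w_k$ forces $|z_j-z|\leq r$, so $j\pm1\in I$. By \eqref{second} and the reverse of \eqref{touch}, $n_{j+1}-n_j\leq2\mu J_j/r$. Moreover, by \eqref{obst},
\[
B_j(t)=B_j(0)+\big(S_j(0)-S_k(0)\big)+\big(S_k(0)-S_j(t)\big)\lesssim z^{-5/2}+\mu r+w_j\lesssim w_j.
\]
Since $W_jJ_j/D_j\approx z$, it follows that
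\[
\dot w_j=-\Phi_j\leq W_j\Big(\frac{B_j}{D_j}\,\frac{2\mu J_j}{r}+\mu^2\Big)\lesssim\frac{z\mu}{r}\,w_j+\frac{\mu^2}{z}\lesssim\frac{w_j}{T}.
\]
Lemma \ref{MP} gives $w_k(T)\lesssim\Theta$. Hence
\[
B_k(T)\leq B_k(0)+w_k(T)\lesssim z^{-5/2}\big(1+Tz^{1/2-2\alpha}\big).
\]
As $D_k\approx z^{-3}$, this completes the proof of \eqref{ap3}.
\end{proof}

\section{Proofs of Theorems \ref{Thm1} and \ref{Thm2}}\label{sec4}

\subsection{Uniqueness and relaxation on a chain}
In this subsection $q$ is fixed and constants may depend on it. For data of finite energy, $m_k$ can be too large for a Lipschitz iteration along the chain. This happens only at a sparse set of indices, and at those we use the sign of the diffusion.

\begin{proposition}\label{unique}
Let $(n,m)$ and $(n',m')$ be conservative solutions of \eqref{chain} on $[0,T]$ with the same data. Assume that, on $[0,T]$, $n_k+n_k'\lesssim(k+1)^{-1/4}$ for all $k$, and $m_k'\lesssim(k+1)^{3/4}$ for all $k$ in a set $\mathcal G$ of natural density one. Then the two solutions coincide.
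\end{proposition}

\begin{proof}
Let $w:=S-S'$. Then $w_{-1}=0$, $|w_k|\leq S_{-1}$, and
\begin{equation}\label{diff}
\dot w_k=W_km_k'(\nabla_kw-\nabla_{k+1}w)+\frac{W_k}{D_k}(n_{k+1}-n_k)w_k-W_k(n_{k+1}\nabla_kw+n_k'\nabla_{k+1}w).
\end{equation}
Let $\ell_k$ be the number of $j<k$ such that $j,j+1\in\mathcal G$. Then $0\leq\ell_{k+1}-\ell_k\leq1$ and $\ell_k/k\to1$. If $k\notin\mathcal G$, then $\ell_{k-1}=\ell_k=\ell_{k+1}$.

Fix $N\geq1$ and consider the functions $\pm e^{-\ell_k}w_k$, $-1\leq k\leq N$. Suppose that their maximum exceeds $e^{-\ell_N}S_{-1}$. It is then attained at some $0\leq k<N$, and $|w_{k\pm1}|\leq e|w_k|$. By Lemma \ref{coef}, the last two terms in \eqref{diff} are $O(N^{3/4}|w_k|)$. The same holds for the first term if $k\in\mathcal G$. If $k\notin\mathcal G$, then $|w_{k\pm1}|\leq|w_k|$, so the first term vanishes or has the sign of $-w_k$. Lemma \ref{MP} therefore gives
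\[
e^{-\ell_k}|w_k(t)|\leq S_{-1}\exp\big(CN^{3/4}t-\ell_N\big)\qquad(k\leq N).
\]
Letting $N\to\infty$ we find $w=0$.
\end{proof}

\begin{proposition}\label{relax}
Every global conservative solution of \eqref{chain} converges in each coordinate as $t\to\infty$. The limit satisfies $\Phi_k=0$ for all $k$, and has the same values of $S_{-1}$ and $O_k$.
\end{proposition}

\begin{proof}
Let $\overline S_k$ and $\underline S_k$ be the upper and lower limits of $S_k(t)$, and let $w:=\overline S-\underline S\geq0$. Then $w_{-1}=0$, and $w_k\to0$ as $k\to\infty$. Suppose that $w\not\equiv0$, and let $k$ be the largest index at which $w$ attains its maximum.

Since $S_k$ is not constant, $B_k(t_0)>0$ for some $t_0$. In particular $O_k>0$, so $O_l<O_k$ for some $l>k$. By Lemma \ref{barrier}(ii), $m_k$ is bounded below by a positive constant for $t\geq t_0$.

Since $S_k$ oscillates, it has local maxima at times $t_i\to\infty$ with $S_k(t_i)\to\overline S_k$. At these times $\Phi_k=0$, so $n_{k+1}=h(n_k,m_k)$ by \eqref{G2}. Moreover, $\limsup n_k(t_i)\leq\nabla_k\overline S$ and $\liminf n_{k+1}(t_i)\geq\nabla_{k+1}\overline S$. Arguing in the same way at local minima, we obtain
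\[
\nabla_{k+1}\overline S\leq h\Big(\nabla_k\overline S,\frac{O_k-\overline S_k}{D_k}\Big),\qquad\nabla_{k+1}\underline S\geq h\Big(\nabla_k\underline S,\frac{O_k-\underline S_k}{D_k}\Big).
\]
Now $\nabla_k\overline S\leq\nabla_k\underline S$ because $w_{k-1}\leq w_k$, and $\overline S_k>\underline S_k$. The monotonicity of $h$ gives $\nabla_{k+1}\overline S\leq\nabla_{k+1}\underline S$, that is, $w_k\leq w_{k+1}$. This contradicts the choice of $k$.

Thus every $S_k$ converges, and hence so do $n_k$, $m_k$ and $\Phi_k=\dot S_k$. The limit of $\Phi_k$ is zero because $S_k$ is bounded. Since $S_j\to0$ uniformly in time, the identity $S_k=\sum_{j>k}J_jn_j$ passes to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{Thm1}}
\textbf{Step 1: the energy of a chain.} Changing variables on each of the intervals covered by $x_k$ and $y_k$, we have
\begin{equation}\label{energy}
\int_0^\infty\psi\,d\xi=\int_{\gamma_0}^{\gamma_1}\mathcal E(q)\,p_+'(q)\,dq,\qquad\mathcal E(q):=\sum_{k\geq0}\big[J_k\Lambda(x_k)n_k+\Lambda(y_k)B_k\big].
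\end{equation}
If $\mathcal E(q)<\infty$, then $\sum J_kn_k<\infty$. Also $\liminf_kB_k=0$, because $\Lambda(y_k)\approx(k+1)^{-1/4}$ is not summable. So for almost every $q$ the data have a global conservative solution.

Since $\Lambda(x_k)=\Lambda(x_0)+\sum_{j<k}\Lambda(y_j)$, every conservative solution satisfies
\begin{equation}\label{energy2}
\mathcal E(q)=\Lambda(x_0)S_{-1}+\sum_{k\geq0}\Lambda(y_k)O_k
\end{equation}
at all times. The same identity holds for its limit as $t\to\infty$.

\textbf{Step 2: existence and uniqueness.} Assume that $\mathcal E(q)<\infty$ initially, and let $\mathcal G:=\{k:O_k\leq(k+1)^{-3/4}\}$. By \eqref{energy2}, $\sum_{k\notin\mathcal G}(k+1)^{-1}<\infty$, so $\mathcal G$ has density one. For any conservative solution, $m_k\leq O_k/D_k\lesssim(k+1)^{3/4}$ on $\mathcal G$. Since $\mathcal G$ meets $[k/2,k]$ for large $k$, we also have
\[
n_{k+1}\leq J_{k+1}^{-1}\min_{0\leq j\leq k}O_j\lesssim_q(k+1)^{-1/4}.
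\]
By Proposition \ref{unique} the conservative solution is unique. It is therefore the limit of the whole sequence of truncated solutions, and so it is measurable in $q$. This defines $\psi$, and \eqref{energy}--\eqref{energy2} show that the energy is conserved.

If $\psi'$ is any solution with the same datum and $\psi'(t)\in L^1$ for all $t$, then almost every chain has finite energy at all rational times. By \eqref{crit} the solution on such a chain is conservative. Hence $\psi'=\psi$.

\textbf{Step 3: continuity and relaxation.} We use Scheff\'e's lemma: non-negative functions that converge almost everywhere, and whose integrals converge to the integral of the limit, converge in $L^1$. It shows at once that $\psi\in C([0,\infty);L^1)$. Together with Proposition \ref{relax} and \eqref{energy2}, it also proves (iii).

For (ii), let $\psi_0^i\to\psi_0$ in $L^1$ and $t_i\to t$. By \eqref{energy}, along a subsequence the data converge in the energy norm of almost every chain. Then $S^i_{-1}\to S_{-1}$ and $O_k^i\to O_k$. By \eqref{trivial}, the Arzel\`a--Ascoli theorem and uniqueness, the solutions on such a chain converge in each coordinate, locally uniformly in time. Hence $\psi^i(t_i)\to\psi(t)$ almost everywhere, and in $L^1$ by Scheff\'e's lemma. Since this applies to every subsequence and every convergent sequence $t_i$, (ii) follows. \qed

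\subsection{Proof of Theorem \ref{Thm2}}
\textbf{Step 1: existence and uniqueness.} On each chain take a limit of truncated solutions. Proposition \ref{apriori} and \eqref{dict} give \eqref{pointwise}, and in particular $\psi\lesssim_T1+|\xi|^{-1/2}$ on $[0,T]$. Any solution with this last bound satisfies
\begin{equation}\label{class}
n_k\lesssim_T(k+1)^{-3/4},\qquad m_k\lesssim_T(k+1)^{1/2}.
\end{equation}
It is conservative by \eqref{crit}, and Proposition \ref{unique} gives uniqueness.

If $q_i\to q\in(\gamma_0,\gamma_1)$, then the coefficients and the data on $E_{q_i}$ converge to those on $E_q$. By compactness and uniqueness in the class \eqref{class}, the solutions converge in each coordinate, locally uniformly in time. Hence $\psi$ is continuous on $[0,\infty)\times A_0$. The convergence as $t\to\infty$ follows from Proposition \ref{relax}.

\textbf{Step 2: weighted bounds.} For $\alpha\geq2$, \eqref{growth} follows from \eqref{pointwise} and \eqref{ap2}. For $1/4\leq\alpha<2$ it follows from \eqref{pointwise}, because
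\[
\sup_{x>0}\,\min\{t\,x^{1/2-2\alpha},\,x^{2-\alpha}\}=t^{(4-2\alpha)/(3+2\alpha)}.
\]

\textbf{Step 3: restricted continuity.} We follow \cite[Section 3.1]{DIP}. For $q>\gamma_0+\epsilon$ we have $J_0\lesssim_\epsilon1$. Let $\delta_k:=|n_k-n_k'|+(k+1)^{-1}|m_k-m_k'|$ and $\delta_{-1}:=0$. By \eqref{class}, the $\delta_k$ are uniformly bounded on $[0,T]$, and $|\Phi_k-\Phi_k'|\lesssim_TJ_k(k+1)^{1/2}(\delta_k+\delta_{k+1})$. Hence
\[
\delta_k(t)\leq C\|\psi_0-\psi_0'\|_{Z^\alpha}+C(k+1)^{1/2}\int_0^t(\delta_{k-1}+\delta_k+\delta_{k+1})\,ds,
\]
with $C=C(\epsilon,\alpha,T)$. Iterating this inequality gives
\[
\delta_k(t)\leq C\|\psi_0-\psi_0'\|_{Z^\alpha}\sum_{j\geq0}\frac{(3Ct)^j}{j!}\Big(\frac{(k+j)!}{k!}\Big)^{1/2}.
\]
Indeed, the series converges for every $t$, and the remainder after $j$ iterations is bounded by a multiple of its $j$-th term. The frequencies in $[M^{-1},M]$ have $k\lesssim M^2$, so \eqref{lip} follows. \qed

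\section{Proofs of Theorems \ref{Thm3} and \ref{Thm4}}\label{sec5}

In this section all solutions are those of Theorem \ref{Thm2}. In particular, they are conservative.

\subsection{Growth at low frequencies}
We first estimate how fast $S$ falls below a concave sequence. The proof uses a truncated form of Volterra's Lyapunov function.

\begin{lemma}\label{flat}
Let $1\leq a<b$, and let $P_k\geq0$ for $a\leq k\leq b$, with $P_a=P_b=0$. Assume that $O-P$ is concave at all $a<k<b$, and that $B_k(t)>0$ for these $k$ and all $t\geq t_1$. Then $Y(t):=\max_{a\leq k\leq b}(P_k-B_k(t))_+$ satisfies
\[
(t-t_1)\,Y(t)^2\leq(z_b-z_a)\sum_{a<k<b}\frac{D_k}{W_k}\,P_k\log_+\frac{P_k}{B_k(t_1)}\qquad(t\geq t_1).
\]
\end{lemma}

\begin{proof}
Let $w:=P-B=S-(O-P)$ and $w^+:=\max\{w,0\}$, so that $w_a^+=w_b^+=0$. By Lemma \ref{barrier}(i), $Y$ is non-increasing. Define
\[
\mathcal F:=\sum_{a<k<b}\frac{D_k}{W_k}\int_{B_k}^\infty\frac{(P_k-s)_+}{s}\,ds.
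\]
Each integral lies between $0$ and $P_k\log_+(P_k/B_k)$. We use \eqref{G1}, the concavity of $O-P$, summation by parts and the Cauchy--Schwarz inequality, in this order:
\begin{align*}
\dot{\mathcal F}=\sum_{a<k<b}\frac{w_k^+\,\Phi_k}{W_km_k}&\leq\sum_{a<k<b}w_k^+(n_k-n_{k+1})\leq\sum_{a<k<b}w_k^+(\nabla_kw-\nabla_{k+1}w)\\
&\leq-\sum_{a<k\leq b}\frac{(w_k^+-w_{k-1}^+)^2}{J_k}\leq-\frac{Y^2}{z_b-z_a}.
\end{align*}
Integration in time gives the claim.
\end{proof}

Used once, Lemma \ref{flat} loses a logarithm. We avoid this loss by using it successively from small scales to large ones.

\begin{proposition}\label{window}
Fix $q$ and $0\leq\alpha<2$. Let $K$ be a large integer and let $L=64^r$, with $r$ an integer and $K^{1/8}\leq L\leq K$. One can prescribe $\psi_0(x_k)$ and $\psi_0(y_k)$ for $K\leq k\leq K+L$, with
\[
0\leq\psi_0(x_k)\lesssim x_k^{-\alpha},\qquad0\leq\psi_0(y_k)\lesssim K^{-7/4},
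\]
in such a way that, whatever the remaining values of $\psi_0$,
\begin{equation}\label{lower}
\psi(t,y_{K+L/2})\gtrsim LK^{-\alpha/2}\qquad\text{for all }t\geq CLK^{\alpha/2-1/4}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: the data.} On the window $[K,K+L]$ we have $J_k\approx W_k\approx K^{-1/2}$ and $D_k\approx K^{-3/2}$. For $0\leq j\leq r$ let $L_j:=32^{-j}L$. The points of $K+L_j\Z$ divide the window into \emph{cells of generation $j$}. On such a cell $[a,b]$ let $\tau^j_k:=\min\{z_k-z_a,\,z_b-z_k\}$. Set
\[
\mu:=K^{-3/4-\alpha/2},\qquad P^j:=\mu\sum_{i=j}^r2^{-i}\tau^i,\qquad H_j:=2^{-j}\mu L_jK^{-1/2}=64^{-j}H_0.
\]
There is a constant $c_0>0$ such that
\begin{equation}\label{tent}
c_0H_j\,\frac{\operatorname{dist}(k,K+L_j\Z)}{L_j}\leq P_k^j\lesssim H_j.
\end{equation}
We prescribe $B_k(0):=K^{-3}$ on the window, $n_K(0):=0$, and
\[
n_k(0):=3\mu+\nabla_kP^0\in[\mu,5\mu]\qquad(K<k\leq K+L).
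\]
By \eqref{dict} these values have the stated sizes. On the window, $O-P^0$ is an affine function of $z_k$. Each $\tau^i$ with $i<j$ is concave inside the cells of generation $j$. Therefore $O-P^j$ is concave inside these cells, and $P^j$ vanishes at their endpoints.

For $K\leq k<l:=K+L$ we have $O_k-O_l\geq\mu J_l\geq K^{-3}$. Lemma \ref{barrier}(ii), with $\epsilon\approx K^{-7/2}$, gives
\begin{equation}\label{floor}
B_k(t)\gtrsim K^{-5}\qquad\text{for all }t\geq0.
\end{equation}

\textbf{Step 2: induction on scales.} Define $t_{r+1}:=0$ and $t_j:=t_{j+1}+C_1(j+1)4^{-j}L/(K\mu)$, where $C_1$ is large. We prove by downward induction on $j$ that
\begin{equation}\label{ind}
B_k(t)\geq P^j_k-c_02^{-j-2}H_j\qquad\text{for }t\geq t_j\text{ and }K\leq k\leq K+L.
\end{equation}
Call $k$ \emph{$i$-good} if $\operatorname{dist}(k,K+L_i\Z)\geq2^{-i-1}L_i$. Since $2^{-i}L_i=64^{r-i}\geq1$, a cell of generation $j\leq i$ has at most $2^{1-i}L_j$ interior points that are not $i$-good.

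Assume that \eqref{ind} holds for all generations $i$ with $j<i\leq r$. If $k$ is $i$-good for such an $i$, then \eqref{tent} and \eqref{ind} give
\[
B_k(t_{j+1})\geq c_02^{-i-2}H_i\gtrsim128^{-i}H_0,\qquad\text{so}\qquad\log_+\frac{P_k^j}{B_k(t_{j+1})}\lesssim i.
\]
For every $k<K+L$, this logarithm is $\lesssim\log K\lesssim r$ by \eqref{floor}. Considering the least $i>j$ for which $k$ is $i$-good, if there is one, we find in all cases
\[
\log_+\frac{P_k^j}{B_k(t_{j+1})}\lesssim j+1+\sum_{i=j+1}^r(i+1)\,\mathbf 1_{\{k\text{ is not }i\text{-good}\}}.
\]
The sum of the right-hand side over the interior of a cell of generation $j$ is $\lesssim(j+1)L_j$. We apply Lemma \ref{flat} to this cell, with $P=P^j$. For $t\geq t_j$ it gives
\[
Y(t)^2\lesssim\frac{L_jK^{-1/2}\cdot K^{-1}H_j\cdot(j+1)L_j}{t_j-t_{j+1}}=\frac{4^{-j}H_j^2}{C_1}.
\]
The implicit constant does not depend on $j$ or $C_1$, so \eqref{ind} follows if $C_1$ is large.

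Finally, $t_0\lesssim L/(K\mu)=LK^{\alpha/2-1/4}$, and the midpoint $k=K+L/2$ is $0$-good. Hence, for $t\geq t_0$,
\[
\psi(t,y_k)\approx K^{5/4}B_k(t)\gtrsim K^{5/4}H_0=LK^{-\alpha/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Thm3}}
\textbf{Step 1: the case $\alpha<2$.} Fix $q$. For all large $r$ we use the data of Proposition \ref{window} with $L=64^r$. We take $K=L^8$ if $\alpha<1/4$, and $K=L$ if $\alpha\geq1/4$. The windows are disjoint. Let $\psi_0$ vanish at the other points of $E_q$ and on $(-\infty,0]$, and interpolate linearly between consecutive points of $E_q$. Then $\psi_0\in C(\R)$ and $\|\psi_0\|_{Z^\alpha}\lesssim1$.

If $\alpha<1/4$, the times $CK^{(\alpha-1/4)/2}$ in \eqref{lower} tend to zero, while the lower bounds $K^{1/8-\alpha/2}$ tend to infinity. So $\psi(t)$ is unbounded for every $t>0$. It is also essentially unbounded, being continuous on the open set $A_0$. By uniqueness, no bounded solution exists.

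If $1/4\leq\alpha<2$ and $t$ is large, choose the largest $K=64^r$ with $CK^{3/4+\alpha/2}\leq t$. Then \eqref{lower} gives $\|\psi(t)\|_{Z^\alpha}\gtrsim K^{1-\alpha/2}\approx t^{\theta(\alpha)}$. Rescaling, we obtain (i), and also (ii) for $\alpha<2$.

\textbf{Step 2: the case $\alpha\geq2$.} It remains to prove (iii), which implies (ii) for $\alpha\geq2$ by rescaling a fixed datum. Fix $q$, and let constants depend on $q$ and $\psi_0$. Set $s_{-1}:=1$ and $s_k:=1+J_0+z_k$ for $k\geq0$, so that $s_k-s_{k-1}=J_k\approx s_k^{-1}$. The positivity of $\psi_0$ gives $S_{-1}>0$ and $O_k\geq B_k(0)\gtrsim s_k^{-5/2}$. For small $\epsilon,c>0$ define
\[
f_k(t):=\epsilon F(t,s_k),\qquad F(t,s):=\big(s^{-5/4}-\zeta(t)^{-5/4}\big)_+^2,\qquad\zeta(t):=(1+ct)^{2/7}.
\]
The function $F$ is $C^1$, and it is convex and non-increasing in $s$. For $s<\zeta$ we have
\[
|\partial_sF|\leq3s^{-7/2},\qquad\partial_s^2F\geq s^{-9/2},\qquad\partial_tF\leq c\,s^{-6}.
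\]
If $\epsilon$ is small, then $f_{-1}\leq S_{-1}$ and $f_k\leq O_k/2$ for $k\geq0$. Also $f_k(0)=0$, and on a bounded time interval only finitely many $f_k$ are nonzero.

At a positive maximum of $f-S$ we therefore have $k\geq0$, $s_k<\zeta$, and $m_k\geq O_k/(2D_k)\gtrsim s_k^{1/2}$. By the reverse of \eqref{touch}, $n_k\geq\nabla_kf$ and $n_{k+1}\leq\nabla_{k+1}f$. The bounds on $F$ give
\[
0\leq\nabla_{k+1}f\leq\nabla_kf\lesssim\epsilon s_k^{-7/2},\qquad\nabla_kf-\nabla_{k+1}f\geq\tfrac12\epsilon J_ks_k^{-9/2}.
\]
In particular $\nabla_{k+1}f\leq m_k$ if $\epsilon$ is small. The function $G(n,m,n')$ is non-increasing in $n'$, and it is non-decreasing in $n$ when $n'\leq m$. Hence, for small $\epsilon$,
\[
\dot S_k\geq W_k\,G(\nabla_kf,m_k,\nabla_{k+1}f)\geq W_k\big(c_1\epsilon s_k^{-5}-C\epsilon^2s_k^{-7}\big)\gtrsim\epsilon s_k^{-6}.
\]
This exceeds $\partial_tf_k$ if $c$ is small, so Lemma \ref{MP} gives $S\geq f$.

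For large $t$, choose $k$ with $\zeta/4\leq s_k\leq\zeta/2$. Then
\[
\zeta^{-5/2}\lesssim S_k(t)=\sum_{j>k}J_jn_j(t)\lesssim\|\psi(t)\|_{Z^\alpha}\,\zeta^{-1/2-\alpha}.
\]
Thus $\|\psi(t)\|_{Z^\alpha}\gtrsim\zeta^{\alpha-2}\approx t^{\theta(\alpha)}$. \qed

\subsection{Proof of Theorem \ref{Thm4}}
Here $n_k,m_k,B_k,S_k$ denote the limits as $t\to\infty$. Constants may depend on $\psi_0$, but all estimates and limits are uniform in $q$.

\textbf{Step 1: the stationary state.} The decay of $\psi_0$ gives $S_k(0)=o(z_k^{-5/2})$. By Lemma \ref{coef},
\begin{equation}\label{Oasym}
O_k\sim\frac{D_k\,\psi_0(0)}{\Lambda(y_k)}\sim c_*z_k^{-5/2},\qquad c_*:=\frac8{27}\,\psi_0(0)\,\kappa^{7/2}.
\end{equation}
For each fixed $k$ we have $B_k(0)\gtrsim D_k\gtrsim_k1$, and $O_l\leq O_k/2$ for some $l>k$ independent of $q$. Lemma \ref{barrier}(ii) then shows that $\inf_qm_k>0$. By \eqref{G2}, $n_{k+1}=h(n_k,m_k)\leq n_k$. It follows that, for every $l\geq1$,
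\[
J_0n_0(0)\leq S_{-1}\leq(J_0+z_l)\,n_0+O_l.
\]
Since $J_0\geq1$ and $n_0(0)\gtrsim1$, a large fixed $l$ gives $\inf_qn_0>0$. Using also \eqref{ap1}, we conclude that for each $k\geq1$
\begin{equation}\label{stat}
\inf_qn_k>0,\qquad\frac1{n_{k+1}}=\frac1{n_k}+\frac1{m_k},\qquad n_k\lesssim k^{-7/4}.
\end{equation}

\textbf{Step 2: the tail reaches the obstacle.} We claim that $S_k\sim O_k$. Fix $\delta\in(0,1)$, and suppose that $B_k>\delta O_k$ for some large $k$. Let $\{j:a<j<b\}$, where $0\leq a<k<b\leq\infty$, be the maximal interval of positive integers around $k$ on which $B_j>\delta O_j$. On this interval $m_j\gtrsim\delta j^{1/4}$. By \eqref{stat}, for finite $j$ with $a<j\leq b$,
\[
0\leq1-\frac{n_j}{n_{a+1}}=n_j\sum_{a<l<j}\frac1{m_l}\lesssim\frac1{\delta j}.
\]
Since $n_j\to0$, this forces $b<\infty$. It also shows that $n_b/n_{a+1}=1-o(1)$ as $k\to\infty$. In particular $n_{a+1}\lesssim k^{-7/4}$, so $a\to\infty$ as $k\to\infty$, by the first part of \eqref{stat}.

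By maximality, $S_a\geq(1-\delta)O_a$ and $S_b\geq(1-\delta)O_b$. Write $z_k=\lambda z_a+(1-\lambda)z_b$ with $\lambda\in(0,1)$. Since $n$ is non-increasing,
\[
S_k-S_b\geq n_b\,\lambda(z_b-z_a)\geq\frac{n_b}{n_{a+1}}\,\lambda\,(S_a-S_b).
\]
Using \eqref{Oasym} and the convexity of $z^{-5/2}$, we obtain
\[
S_k\geq\frac{n_b}{n_{a+1}}\big(\lambda S_a+(1-\lambda)S_b\big)\geq(1-\delta-o(1))\,O_k.
\]
This bound is immediate if $B_k\leq\delta O_k$. As $\delta$ is arbitrary and $S_k\leq O_k$, the claim follows.

\textbf{Step 3: conclusion.} We now know that $S_k\sim c_*z_k^{-5/2}$. Because $n$ is non-increasing, $n_k$ lies between the mean values of $\nabla S$, weighted by $J$, over the ranges $z_k<z_j\leq(1+\delta)z_k$ and $(1-\delta)z_k<z_j\leq z_k$. Letting $k\to\infty$ and then $\delta\to0$, we get
\[
n_k\sim\frac52\,c_*z_k^{-7/2}\sim\frac{20}{27}\,\psi_0(0)\,x_k^{-7/2}.
\]
Since $\psi_\infty(x_k)=\Lambda(x_k)n_k\sim x_k^{3/2}n_k$, the theorem follows. \qed

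\end{document}
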